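\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the indistinguishability of\\ heavy percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

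\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tang's theorem that no invariant
property separates the heavy clusters of Bernoulli percolation on a
nonunimodular quasi-transitive graph. The proof combines Bessel's inequality
with the mass transport principle on a random half-space. It uses no random
walk and no information about the transience or the ends of clusters. The same
argument covers Bernoulli percolation in the unimodular case, where the result
is due to Lyons and Schramm.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph, possibly
with loops and multiple edges, and $\Gamma$ is a closed subgroup of $\Aut(G)$
with finitely many orbits on $V$. In Bernoulli$(p)$ percolation each edge is
open with probability $p$, independently of the others. When $G$ is nonamenable
the open subgraph may have infinitely many infinite clusters, and one wants to
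know whether they all look alike. Lyons and Schramm \cite{LS} proved that they
do if $\Gamma$ is transitive and unimodular. Their theorem holds for every
invariant insertion-tolerant percolation.

For general $\Gamma$, fix a left Haar measure and let $m(x)$ be the measure of
the stabilizer of the vertex $x$. A cluster $C$ is \textbf{heavy} if
$\sum_{x\in C}m(x)=\infty$, and \textbf{light} otherwise. Lyons and Schramm
observed that infinite light clusters can sometimes be told apart, and they
asked whether this can happen for heavy clusters \cite[Question 3.17]{LS}. Tang
\cite{Tang} showed that for Bernoulli percolation it cannot. We give a new proof
of this result, in the following form. Invariant properties are defined in
Definition~\ref{def:property}.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite, connected, locally finite graph, let
$\Gamma\subset\Aut(G)$ be a closed quasi-transitive subgroup, and let
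$p\in[0,1]$. For every $\Gamma$-invariant property $\cA$, almost surely either
all heavy clusters of Bernoulli$(p)$ percolation on $G$ have property $\cA$, or
none of them does.
\end{theorem}

Theorem 1.1 of \cite{Tang} is the case in which $\Gamma$ is nonunimodular and
there are infinitely many heavy clusters. (Every infinite cluster is then heavy
by \cite[Theorem 4.1.6]{HPS}, a fact that we shall not use.) Tang deduced from
it that on every quasi-transitive graph the uniqueness threshold equals the
threshold for connectivity decay. If $\Gamma$ is unimodular, then $m$ takes
finitely many values, heavy means infinite, and we recover the Bernoulli case of
the theorem of Lyons and Schramm.

The proofs in \cite{LS} and \cite{Tang} move a pivotal edge far from the origin
along a stationary two-sided random walk, which has to be transient. In
\cite{LS} transience comes from a forest of trifurcations. Tang uses a biased
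walk and obtains its transience from three results: Tim\'ar's theorem on heavy
clusters in finite unions of levels \cite{Timar}, the unimodular transience
theorem of \cite{LS}, and the theorem of H\"aggstr\"om, Peres and Schonmann on
robust properties \cite{HPS}. More recently El Alami, Pete and Tim\'ar
\cite{EPT} gave a variant of the Lyons--Schramm argument on Cayley graphs that
also handles recurrent clusters, by coupling stationary sequences of vertices in
two configurations. Baccelli and Khezeli \cite{BK} treat oriented forests on
unimodular graphs through the ergodicity of ancestral lines.

Our proof needs none of these tools. In the unimodular case it runs as follows.
Delete each open edge with probability of order $1/n$, and condition on what
remains. For large $n$ this almost determines whether the original cluster of
the origin has property $\cA$. By Bessel's inequality, the squared conditional
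influences of the edges on this event then sum to $o(n)$ in expectation. On the
other hand, if the cluster is infinite, then with probability at least $1/2$
the origin keeps $n$ of its vertices. If pivotal edges occurred at the origin
with positive probability, mass transport would therefore make the expected sum
at least a constant times $n$. So there are no pivotal edges, and the theorem
follows. For general $\Gamma$ we run this argument inside a half-space
$\{x:m(x)\ge t\}$, with $t$ chosen at random so that the weights disappear from
the mass transport principle.

Several ingredients have earlier sources. The reduction to pivotal edges and the
approximation of $\cA$ by local events come from \cite{LS}. Sprinkling was
combined with mass transport by H\"aggstr\"om and Peres \cite{HP}. Bessel's
inequality for first-order Fourier coefficients is a standard tool for Boolean
functions \cite{OD}, and a different $L^2$ estimate is combined with mass
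transport in Hutchcroft's two-ghost inequality \cite{H2}. The random half-space
is a form of Maharam's measure-preserving extension of a nonsingular system
\cite{Mah}. It is related to the unions of levels in \cite{Timar} and the layers
in \cite{H1}. What appears to be new is the use of these ingredients to exclude
pivotal edges directly, in Proposition~\ref{prop:nopivotal}.

Section 2 fixes notation. Section 3 contains the mass transport principle and
the two facts we need about the half-space. Theorem~\ref{thm:main} is proved in
Section 4, and Section 5 gives an example and a question.

\section{Preliminary}

Let $D$ be the largest number of edges incident to a vertex of $G$. We write
$e\ni x$ when $x$ is an endpoint of $e$. A configuration is a set
$\omega\in2^E$ of open edges, identified with its indicator function, and
$C_\omega(x)$ is the vertex set of the cluster of $x$ in $\omega$. The spaces
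$2^E$ and $2^V$ carry their product $\sigma$-fields.

\begin{definition}\label{def:property}
A \textbf{$\Gamma$-invariant property} is a measurable set
$\cA\subset V\times2^E$ that is invariant under the diagonal action of $\Gamma$
and is such that
\[
\phi_x(\omega):=\one_{\{(x,\omega)\in\cA\}}
\]
satisfies $\phi_x(\omega)=\phi_y(\omega)$ whenever $y\in C_\omega(x)$. The
cluster of $x$ \textbf{has property $\cA$} if $\phi_x(\omega)=1$.
\end{definition}

As in \cite{Tang}, the property may depend on the whole configuration and not
only on the cluster. For an edge $e$ we put
\[
\nabla_e\phi_x(\omega):=\phi_x(\omega\cup\{e\})-\phi_x(\omega),
\]
and we call $e$ \textbf{pivotal} for $x$ if this difference is nonzero.

The stabilizer $\Gamma_x$ of a vertex is compact and open, so $0<m(x)<\infty$.
It is a disjoint union of $|\Gamma_xy|$ left cosets of $\Gamma_x\cap\Gamma_y$,
where $|\cdot|$ denotes cardinality. Hence
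\begin{equation}\label{eq:ratio}
\frac{m(x)}{m(y)}=\frac{|\Gamma_xy|}{|\Gamma_yx|}
=\frac{m(\gamma x)}{m(\gamma y)}
\qquad(x,y\in V,\ \gamma\in\Gamma).
\end{equation}
In other words, each $\gamma\in\Gamma$ multiplies all the weights by the same
constant.

Finally, fix a set $\cO\subset V$ containing one vertex from each orbit. Let
$\rho$ be uniform on $\cO$, let $U$ be uniform on $(0,1)$, and let $\omega$ be
Bernoulli$(p)$ percolation, all three independent. Define
\[
H_t:=\{x\in V:m(x)\ge t\},\qquad H:=H_{Um(\rho)}.
\]
We call $H$ the \textbf{random half-space}. It always contains $\rho$.

\section{Mass Transport on a Random Half-Space}

We start from the tilted mass transport principle \cite{BLPS,H1}, and include
its short proof.

\begin{lemma}\label{lem:tilted}
If $f:V^2\to[0,\infty]$ is invariant under the diagonal action of $\Gamma$, then
\[
\Ex\sum_{y\in V}f(\rho,y)=\Ex\sum_{y\in V}f(y,\rho)\frac{m(y)}{m(\rho)}.
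\]
\end{lemma}

\begin{proof}
By linearity and monotone convergence we may take $f$ to be the indicator of the
orbit of a pair $(u,v)$. The two sides, multiplied by $|\cO|$, are then
$|\Gamma_uv|$ and $|\Gamma_vu|\,m(u)/m(v)$. These agree by \eqref{eq:ratio}.
\end{proof}

On the random half-space there is no tilt.

\begin{lemma}\label{lem:untilted}
If $F:V^2\times2^V\to[0,\infty]$ is measurable and invariant under the diagonal
action of $\Gamma$, then
\[
\Ex\sum_{y\in H}F(\rho,y,H)=\Ex\sum_{y\in H}F(y,\rho,H).
\]
\end{lemma}

\begin{proof}
Put
\[
f(x,y):=\frac1{m(x)}\int_0^{\min\{m(x),m(y)\}}F(x,y,H_t)\,dt.
\]
If $\gamma$ multiplies the weights by $c$, then $\gamma H_t=H_{ct}$, so a change
of variable gives $f(\gamma x,\gamma y)=f(x,y)$. Given $\rho$, the threshold
$Um(\rho)$ is uniform on $(0,m(\rho))$. Therefore
\[
\Ex\big[\one_{\{y\in H\}}F(\rho,y,H)\,\big|\,\rho\big]=f(\rho,y),\qquad
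\Ex\big[\one_{\{y\in H\}}F(y,\rho,H)\,\big|\,\rho\big]
=f(y,\rho)\frac{m(y)}{m(\rho)}.
\]
Now sum over $y$ and apply Lemma~\ref{lem:tilted}.
\end{proof}

The next lemma is a well-known consequence of mass transport; compare
\cite[Lemma 5.2]{Timar}.

\begin{lemma}\label{lem:heavy}
Almost surely, if $C_\omega(\rho)$ is heavy, then $C_\omega(\rho)\cap H$ is
infinite.
\end{lemma}

\begin{proof}
Say that a cluster has a \emph{top} if $m$ attains its maximum over the cluster
on a finite nonempty set, which we call the top. Let every vertex of such a
cluster spread a unit mass evenly over the top, and let $f(x,y)$ be the expected
mass sent from $x$ to $y$. By \eqref{eq:ratio}, $f$ is diagonally invariant. The
left side in Lemma~\ref{lem:tilted} is at most $1$. The right side would be
infinite if $\rho$ belonged to the top of a heavy cluster with positive
probability. By invariance and the countability of $V$, almost surely no heavy
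cluster has a top. But if the nonempty set $C_\omega(\rho)\cap H$ is finite,
then $C_\omega(\rho)$ has a top.
\end{proof}

\section{Proof of the Main Theorem}

Fix a $\Gamma$-invariant property $\cA$. The theorem is trivial for
$p\in\{0,1\}$, so we assume $0<p<1$.

\begin{proposition}\label{prop:nopivotal}
Almost surely, $\phi_x(\omega\cup\{e\})=\phi_x(\omega)$ for every vertex $x$ in
a heavy cluster of $\omega$ and every edge $e\ni x$.
\end{proposition}

\begin{proof}
Let
\[
W:=\sum_{e\ni\rho}\big(\nabla_e\phi_\rho(\omega)\big)^2
\]
be the number of edges at $\rho$ that are pivotal for $\rho$. By invariance and
the countability of $V$, it is enough to show that
$\Ex[W;\,C_\omega(\rho)\text{ is heavy}]=0$.

Fix $n\ge1$ and put $\varepsilon:=1/(2Dn)$. Let $E_H$ be the set of edges with
at least one endpoint in $H$. Given $(\rho,H,\omega)$, form $\xi\subset\omega$
by deleting each edge of $\omega\cap E_H$ independently with probability
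$\varepsilon$. Let $\cF_n$ be the $\sigma$-field generated by $(\rho,H,\xi)$.
Given $(\rho,H)$, the pairs $(\xi(e),\omega(e))$, $e\in E$, are independent.
Hence, given $\cF_n$, the configuration $\omega$ is obtained from $\xi$ by
opening each edge of $E_H\setminus\xi$ independently with probability
\begin{equation}\label{eq:delta}
\delta:=\frac{p\varepsilon}{1-p+p\varepsilon}\ge\frac{p}{2Dn}.
\end{equation}
We always compute conditional expectations given $\cF_n$ by integrating against
this product measure. Define
\[
I(x,e):=\Ex[\nabla_e\phi_x(\omega)\mid\cF_n],\qquad
J(x):=\sum_{e\ni x}I(x,e)^2,\qquad
K:=C_\xi(\rho)\cap H.
\]
Then $J(x)$ is a measurable function of $(x,H,\xi)$ that is invariant under the
diagonal action of $\Gamma$. Since $\xi\subset\omega$,
Definition~\ref{def:property} gives
\begin{equation}\label{eq:same}
I(y,e)=I(\rho,e)\qquad\text{for all }y\in K,\ e\in E.
\end{equation}

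\medskip
\textit{Step 1: $\cF_n$ almost determines $\omega$.}
We claim that, as $n\to\infty$,
\begin{equation}\label{eq:approx}
v_n:=\Ex\big[\Var(\phi_\rho(\omega)\mid\cF_n)\big]\to0
\qquad\text{and}\qquad \Ex|W-J(\rho)|\to0.
\end{equation}
Let $g:2^E\to\mathbb R$ be bounded and measurable, and let $h$ be a function of
finitely many edges. Conditional expectation is an orthogonal projection and
$h(\xi)$ is $\cF_n$-measurable, so
\[
\big\|g(\omega)-\Ex[g(\omega)\mid\cF_n]\big\|_2
\le\|g(\omega)-h(\omega)\|_2+\|h(\omega)-h(\xi)\|_2.
\]
The first term on the right does not depend on $n$ and can be made arbitrarily
small by the choice of $h$. For fixed $h$ the second tends to $0$, because
$\varepsilon\to0$. Thus $\Ex[g(\omega)\mid\cF_n]\to g(\omega)$ in $L^2$.
Applying this to the finitely many functions $\phi_o$ and $\nabla_e\phi_o$ with
$o\in\cO$ and $e\ni o$, all bounded by $1$, gives \eqref{eq:approx}.

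\medskip
\textit{Step 2: Bessel's inequality.}
Given $\cF_n$, the variables $(\omega(e)-\delta)/\sqrt{\delta(1-\delta)}$,
$e\in E_H\setminus\xi$, have mean zero and are orthonormal. For each such $e$,
independence gives
$\Ex[\phi_\rho(\omega)\omega(e)\mid\cF_n]
=\delta\,\Ex[\phi_\rho(\omega\cup\{e\})\mid\cF_n]$, that is,
\[
\Cov\big(\phi_\rho(\omega),\omega(e)\mid\cF_n\big)=\delta\,I(\rho,e).
\]
For $e\in\xi$ we have $I(\rho,e)=0$. Bessel's inequality therefore yields
\begin{equation}\label{eq:bessel}
\frac{\delta}{1-\delta}\sum_{e\in E_H}I(\rho,e)^2
\le\Var(\phi_\rho(\omega)\mid\cF_n).
\end{equation}

\medskip
\textit{Step 3: mass transport.}
Given $(\rho,H)$, the law of $\xi$ is the product measure with parameter
$p(1-\varepsilon)$ on $E_H$ and $p$ elsewhere. Let $F(x,y,H)$ be the integral of
$\one_{\{y\in C_\xi(x)\}}J(y)$ with respect to this law. This formula makes
sense for any subset $H$ of $V$ and defines a diagonally invariant function. By
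Lemma~\ref{lem:untilted},
\[
\Ex\sum_{y\in K}J(y)=\Ex\big[|K|\,J(\rho)\big],
\]
with the convention $\infty\cdot0=0$. An edge incident to $K$ lies in $E_H$ and
has at most two endpoints, so
$\sum_{y\in K}J(y)\le2\sum_{e\in E_H}I(\rho,e)^2$ by \eqref{eq:same}. Together
with \eqref{eq:bessel} and \eqref{eq:delta}, this gives
\begin{equation}\label{eq:upper}
\Ex\big[|K|\,J(\rho)\big]\le\frac{2v_n}{\delta}\le\frac{4Dn}{p}\,v_n.
\end{equation}

\medskip
\textit{Step 4: $K$ is large.}
Condition on $(\rho,H,\omega)$ and suppose that $C_\omega(\rho)$ is heavy. By
Lemma~\ref{lem:heavy}, a breadth-first search of this cluster from $\rho$
eventually finds $n$ vertices of $H$. Stopping it at that moment gives a finite
open tree that contains $\rho$ and exactly $n$ vertices of $H$. At most $Dn$
edges of the tree lie in $E_H$, so the probability that any edge of the tree is
deleted is at most $Dn\varepsilon=1/2$. Thus, almost surely on the event that
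$C_\omega(\rho)$ is heavy,
\begin{equation}\label{eq:lower}
\Prob\big(|K|\ge n\,\big|\,\rho,H,\omega\big)\ge\tfrac12.
\end{equation}

\medskip
Since $W$ is a function of $(\rho,\omega)$, \eqref{eq:lower} and
\eqref{eq:upper} give
\begin{align*}
\tfrac12\,\Ex[W;\,C_\omega(\rho)\text{ is heavy}]
&\le\Ex[W;\,|K|\ge n]\\
&\le\Ex|W-J(\rho)|+\frac1n\,\Ex\big[|K|\,J(\rho)\big]\\
&\le\Ex|W-J(\rho)|+\frac{4D}{p}\,v_n.
\end{align*}
The left side does not depend on $n$, and the right side tends to $0$ by
\eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For finite $B\subset E$, the law of $\omega\cup B$ is the law of $\omega$
conditioned on the event $\{B\subset\omega\}$, which has positive probability.
So almost surely the conclusion of Proposition~\ref{prop:nopivotal} holds for
all of the countably many configurations $\omega\cup B$. Fix such an $\omega$.

Let $x$ and $y$ lie in heavy clusters of $\omega$. Choose a path
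$x=x_0,x_1,\dots,x_k=y$ in $G$ with edges $e_1,\dots,e_k$, and put
$\omega_i:=\omega\cup\{e_1,\dots,e_i\}$. In $\omega_{i-1}$, the endpoint
$x_{i-1}$ of $e_i$ belongs to the cluster of $x$, and this cluster is heavy
because it contains $C_\omega(x)$. Hence
\[
\phi_x(\omega_i)=\phi_{x_{i-1}}(\omega_i)
=\phi_{x_{i-1}}(\omega_{i-1})=\phi_x(\omega_{i-1})
\qquad(1\le i\le k).
\]
It follows that $\phi_x(\omega)=\phi_x(\omega_k)$. Opening the same edges in the
reverse order gives $\phi_y(\omega)=\phi_y(\omega_k)$. Since $x$ and $y$ are
connected in $\omega_k$, we conclude that $\phi_x(\omega)=\phi_y(\omega)$.
\end{proof}

\begin{remark}
For Bernoulli site percolation, let closed vertices have empty clusters. Thin
the vertices of $H$ in place of the edges of $E_H$, and in $W$ and $J$ sum over
the neighbours that lie in $H$ in place of the incident edges. The factor $2$ in
Step 3 becomes $D$. The proof then shows that almost surely, if
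$C_\omega(\rho)$ is heavy, no neighbour of $\rho$ in $H$ is pivotal for $\rho$.
This suffices, because given $(\rho,\omega)$ the half-space contains all the
neighbours of $\rho$ with positive probability.
\end{remark}

\section{An example and a question}

Heaviness enters the proof of Proposition~\ref{prop:nopivotal} only through
Lemma~\ref{lem:heavy}. The following example from \cite{LS} shows what goes
wrong for light clusters.

\begin{example}
Let $G$ be the $3$-regular tree and let $\Gamma$ be the group of automorphisms
fixing a given end. The weight doubles with each step towards that end, and $H$
spans a one-ended tree, the canopy tree. For $1/2<p<1$ there are infinite
clusters, but each has a unique vertex of largest weight and meets $H$ in a
finite set. So Step 4 fails, and the degree of that vertex in its cluster does
distinguish the infinite clusters.
\end{example}

Step 2 depends on the independence of the edges. The argument above therefore
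does not settle the general form of the question of Lyons and Schramm, which is
also raised at the end of \cite{Tang}.

\begin{question}[\cite{LS,Tang}]
Does Theorem~\ref{thm:main} remain true for every $\Gamma$-invariant
insertion-tolerant percolation when $\Gamma$ is nonunimodular?
\end{question}

\end{document}
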